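\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\mbba}{\mathbb{A}}
\newcommand{\mbbn}{\mathbb{N}}
\newcommand{\mbbr}{\mathbb{R}}
\newcommand{\mbfg}{\mathbf{G}}
\newcommand{\mclm}{\mathcal{M}}
\newcommand{\tp}{\mathsf{T}}

\title[A short proof of Sturmian maximization]{A short proof of Sturmian maximization for balanced pairs of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Gao's theorem that a balanced pair of real $2\times 2$ matrices has exactly one Lyapunov maximizing measure, which is Sturmian. The main step is to show that the choice of the optimal matrix is governed by a single threshold.
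\end{abstract}

\maketitle

\section{Introduction}

Let $\mbfg$ be the group of real $2\times 2$ matrices with positive determinant. For a matrix or a vector, let $\|\cdot\|$ be the sum of the absolute values of its entries; this norm is sub-multiplicative. Given $\mbba=(A_0,A_1)\in\mbfg^2$ and a word $w=i_1\cdots i_n\in\{0,1\}^n$, we write
\[
|w|=n,\qquad |w|_1=i_1+\cdots+i_n,\qquad A_w=A_{i_n}\cdots A_{i_1}.
\]
The {\bf joint spectral radius} of $\mbba$ is $\hrho(\mbba):=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}\in(0,+\infty)$.

Let $\mclm$ be the set of Borel probability measures on $\{0,1\}^\mbbn$ that are invariant under the shift $\sigma$. For $\mu\in\mclm$, let $\mu[w]$ be the measure of the set of sequences beginning with $w$. The {\bf Lyapunov exponent} of $\mbba$ with respect to $\mu$ is
\begin{equation}\label{eq:chi}
\chi(\mbba,\mu):=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\mu[w]\log\|A_w\|,
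\end{equation}
and $\mu$ is a ({\bf Lyapunov}) {\bf maximizing measure} if it maximizes $\chi(\mbba,\cdot)$ over $\mclm$. The finiteness conjecture of Lagarias and Wang \cite{LW95} predicted that some periodic orbit always carries a maximizing measure. Bousch and Mairesse \cite{BM02} refuted it, and more counter-examples were found in \cite{BTV03,Koz07,HMST11,MS13,JP18}. Gao \cite{Gao25} placed these examples in one class, which we now recall. For $\lambda>1$, $u<0<s$ and $x>0$, put
\[
H_{s,u}^\lambda:=
\begin{pmatrix} s & u \\ 1 & 1 \end{pmatrix}
\begin{pmatrix} \lambda & 0 \\ 0 & \lambda^{-1} \end{pmatrix}
\begin{pmatrix} s & u \\ 1 & 1 \end{pmatrix}^{-1},
\qquad
P_x:=\begin{pmatrix} 1 & 0 \\ x & 1 \end{pmatrix}.
\]

\begin{defn}\label{defn:pair}
A pair in $\mbfg^2$ is {\bf balanced} if multiplying its members by non-zero real numbers and conjugating them simultaneously can turn it into one of the following pairs, in either order:
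\begin{itemize}
  \item[(h)] $(H_{s_1,u_1}^{\lambda_1},H_{s_2,u_2}^{\lambda_2})$ with $u_2<u_1<0<s_1<s_2$ (the {\bf co-parallel} case);
  \item[(m)] $(P_x,H_{s,u}^\lambda)$;
  \item[(p)] $(P_x,P_y^\tp)$, where $\tp$ stands for transposition.
\end{itemize}
\end{defn}

For $\alpha\in[0,1]$, the {\bf Sturmian measure} $\mu_\alpha$ is the unique element of $\mclm$ carried by the $\omega$-limit set of the sequence $s_\alpha=(\lfloor n\alpha\rfloor-\lfloor(n-1)\alpha\rfloor)_{n\ge1}$. Building on a trace inequality of J{\o}rgensen and Smith \cite{JS90}, Laskawiec \cite[Theorem~9.8]{Las25} showed that exactly one Sturmian measure is maximizing for a co-parallel pair. Gao then excluded all other maximizing measures and covered all balanced pairs. The purpose of this note is to give a simpler proof of that result.

\begin{thm}[{\cite[Theorem~1.1]{Gao25}}]\label{thm:main}
Every balanced pair $\mbba\in\mbfg^2$ has exactly one Lyapunov maximizing measure, and it equals $\mu_\alpha$ for some $\alpha\in[0,1]$.
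\end{thm}

The proof in \cite{Gao25} desubstitutes an unbalanced sequence, increases traces by replacing suitable factors, and then compares traces with norms. It also needs the strict concavity of $\alpha\mapsto\chi(\mbba,\mu_\alpha)$, which rests on \cite{JS90,Las25}, and additional arguments for parabolic matrices. None of these steps is used here.

We return instead to the strategy of Kozyakin \cite{Koz07}, who studied positive multiples of
\[
\begin{pmatrix} a & b \\ 0 & 1 \end{pmatrix},\quad
\begin{pmatrix} 1 & 0 \\ c & d \end{pmatrix}
\qquad\text{with}\quad b,c>0,\quad bc\ge 1\ge a,d>0 .
\]
He proved that a single ray divides the positive quadrant into two sectors, with a different matrix optimal for a Barabanov norm on each, and he deduced that optimal trajectories are Sturmian. His condition $bc\ge1$ says that the two images of the quadrant do not overlap, and a general balanced pair cannot be brought to this form. Our contribution is a short argument for the single threshold that allows overlap. Rather than comparing $A_0$ with $A_1$, we compare $A_0A_1$ with $A_1A_0$. In suitable coordinates
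\[
A_1A_0=D\,A_0A_1\,D
\]
for a diagonal matrix $D$, and the comparison reduces to the inequality of arithmetic and geometric means. Once the coordinates are chosen, the cases (h), (m) and (p) are treated together. Beyond elementary analysis and linear algebra, we use only Fekete's lemma on sub-additive sequences and the existence of an invariant measure on a non-empty sub-shift.

The note is arranged as follows. \S~\ref{se:pre} contains the preliminaries, with proofs. The threshold is obtained in \S~\ref{se:threshold}, and Theorem~\ref{thm:main} is derived from it in \S~\ref{se:main}. In \S~\ref{se:FD} we recover the strict concavity mentioned above as a consequence.

\section{Preliminaries}\label{se:pre}

\subsection{Balanced words and Sturmian measures}

Call $\mu\in\mclm$ {\bf balanced} if $\bigl||w|_1-|w'|_1\bigr|\le1$ whenever $|w|=|w'|$ and $\mu[w],\mu[w']>0$. The next lemma is a version for measures of a classical result of Morse and Hedlund \cite{MH40}.

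\begin{lem}\label{lem:Sturm}
For each $\alpha\in[0,1]$, $\mu_\alpha$ is the only balanced measure $\mu\in\mclm$ with $\mu[1]=\alpha$.
\end{lem}

\begin{proof}
Let $h_n(i_1i_2\cdots)=i_1+\cdots+i_n$. Its mean with respect to any $\mu\in\mclm$ is $n\mu[1]$. Any $n$ consecutive terms of $s_\alpha$ add up to $\lfloor n\alpha\rfloor$ or $\lfloor n\alpha\rfloor+1$, so $\mu_\alpha$ is balanced and $\mu_\alpha[1]=\alpha$.

Now let $\mu$ be balanced with $\mu[1]=\alpha$, and ignore $\mu$-null sets. The values of $h_n$ lie in a set of two consecutive integers, and its mean is $n\alpha$. Hence $h_n=\lfloor n\alpha\rfloor+\mathbf{1}_{F_n}$ for a set $F_n$ of measure $n\alpha-\lfloor n\alpha\rfloor$. For $k<n$, the values of $h_n-h_k=h_{n-k}\circ\sigma^k$ also differ by at most one, so $\mathbf{1}_{F_n}-\mathbf{1}_{F_k}$ cannot take both values $1$ and $-1$. Thus one of $F_k,F_n$ contains the other, and
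\[
\mu(F_{n_1}\cap\cdots\cap F_{n_l})=\min_j\,(n_j\alpha-\lfloor n_j\alpha\rfloor)
\]
for all $n_1,\dots,n_l$. By inclusion-exclusion, $\alpha$ determines the joint distribution of $h_1,\dots,h_n$ for every $n$, and therefore determines $\mu$.
\end{proof}

In particular, exchanging the letters $0$ and $1$ turns $\mu_\alpha$ into $\mu_{1-\alpha}$. So the conclusion of Theorem~\ref{thm:main} is unaffected if we exchange the two matrices. It is also unaffected if we change the sign of either matrix, conjugate both simultaneously, or multiply both by the same positive number.

\subsection{Balanced pairs with equal diagonal entries}

The {\bf direction} of a non-zero vector $(x,y)^\tp$ is $x/y\in\mbbr\cup\{\infty\}$. An invertible matrix $X$ acts on directions by a M\"obius map, which we denote by $\underline{X}$. Inequalities between vectors are meant entry by entry, and a matrix or vector is {\bf positive} if all its entries are. If $X\in\mbfg$ has non-negative entries, then $\underline{X}$ is a continuous and strictly increasing self-map of $[0,\infty]$.

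\begin{lem}\label{lem:form}
After sign changes, a simultaneous conjugation and possibly an exchange of its members, every balanced pair has the form
\begin{equation}\label{eq:form}
A_i=\begin{pmatrix} a_i & b_i \\ c_i & a_i \end{pmatrix}\in\mbfg,
\qquad a_i>0,\quad b_i,c_i\ge0,\quad b_0c_1<b_1c_0 .
\end{equation}
\end{lem}

\begin{proof}
Multiplying either matrix by a positive number preserves \eqref{eq:form}, so it is enough to treat the three pairs in Definition~\ref{defn:pair}. Note that for $r>0$,
\[
H^\lambda_{r,-r}=\frac12\begin{pmatrix} \lambda+\lambda^{-1} & r(\lambda-\lambda^{-1}) \\ r^{-1}(\lambda-\lambda^{-1}) & \lambda+\lambda^{-1}\end{pmatrix},
\]
and that $TH^\lambda_{s,u}T^{-1}=H^\lambda_{r,-r}$ whenever $\underline{T}$ sends $(s,u)$ to $(r,-r)$.

The pair (p) already satisfies \eqref{eq:form}. For (m), let $T=\left(\begin{smallmatrix}1&0\\-\gamma&1\end{smallmatrix}\right)$ with $\gamma=\frac12(s^{-1}+u^{-1})$. Then $T$ commutes with $P_x$, and $\underline{T}$ sends $(s,u)$ to $(r,-r)$, where $r^{-1}=\frac12(s^{-1}-u^{-1})>0$. The resulting pair $(P_x,H^\lambda_{r,-r})$ satisfies \eqref{eq:form}. For (h), the cross-ratio
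\[
\frac{(s_1-u_2)(s_2-u_1)}{(s_2-u_2)(s_1-u_1)}=1+\frac{(s_2-s_1)(u_1-u_2)}{(s_2-u_2)(s_1-u_1)}
\]
exceeds $1$, so it equals $(1+r)^2/(4r)$ for some $r>1$. This is the corresponding cross-ratio of $(-r,-1,1,r)$, so a real M\"obius map sends $(u_2,u_1,s_1,s_2)$ to $(-r,-1,1,r)$. The resulting pair $(H^{\lambda_1}_{1,-1},H^{\lambda_2}_{r,-r})$ satisfies \eqref{eq:form}.
\end{proof}

From here to the end of \S~\ref{se:main}, we assume that $\mbba$ satisfies \eqref{eq:form} and is scaled so that $\hrho(\mbba)=1$. Since $b_1c_0>b_0c_1\ge0$, the numbers $p_i=\sqrt{b_i/c_i}$ satisfy $0\le p_0<p_1\le\infty$. Put
\[
J=[p_0,p_1],\qquad f_i=\underline{A_i},\qquad M=A_0A_1 .
\]

\begin{lem}\label{lem:pair}
The pair $\mbba$ has the following properties.
\begin{itemize}
  \item[(i)] $f_i(p_i)=p_i$, $f_0(z)<z$ on $(p_0,p_1]$, and $f_1(z)>z$ on $[p_0,p_1)$. Consequently $f_i(J)\subset J$, and $f_i^n(z)\to p_i$ for every $z\in J$.
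  \item[(ii)] $M$ is positive, and $A_1A_0=DMD$, where $D=\operatorname{diag}(e^\tau,e^{-\tau})$ for some $\tau>0$.
  \item[(iii)] $f_1(f_0(z))>f_0(f_1(z))$ for every $z\in J$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Use $f_i(z)-z=(b_i-c_iz^2)/(c_iz+a_i)$ for finite $z$, and $f_i(\infty)=a_i/c_i$.

(ii). Multiplying out, we get
\[
A_0A_1=\begin{pmatrix} \xi & b \\ c & \eta\end{pmatrix},\qquad
A_1A_0=\begin{pmatrix} \eta & b \\ c & \xi\end{pmatrix},
\]
where $b=a_0b_1+a_1b_0>0$, $c=a_0c_1+a_1c_0>0$, $\xi=a_0a_1+b_0c_1>0$ and $\eta=a_0a_1+b_1c_0>\xi$. Take $e^{2\tau}=\eta/\xi$.

(iii). The map $\underline{M}$ is increasing on $[0,\infty]$ with values in $(0,\infty)$. By (ii), $f_1(f_0(z))=e^{2\tau}\underline{M}(e^{2\tau}z)>\underline{M}(z)=f_0(f_1(z))$.
\end{proof}

\subsection{A Barabanov norm}

The following construction is standard and goes back to Barabanov \cite{Bar88}. We repeat it because we need the monotonicity in (ii).

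\begin{lem}\label{lem:norm}
There are a seminorm $N$ on $\mbbr^2$ and a number $\ve>0$ such that:
\begin{itemize}
  \item[(i)] $N(v)=\max\{N(A_0v),N(A_1v)\}$ for all $v$;
  \item[(ii)] $N(v)\le N(v')$ whenever $0\le v\le v'$;
  \item[(iii)] $\ve\|v\|\le N(v)\le\ve^{-1}\|v\|$ whenever $v\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r_n=\max_{|w|=n}\|A_w\|$. Since $\hrho(\mbba)=1$, Fekete's lemma gives $r_n\ge1$. Let $\ve$ be the smallest entry of $M$. For non-negative matrices $X,Y$ we have $\|XMY\|\ge\ve\|X\|\|Y\|$, so $r_{k(n+2)}\ge(\ve r_n)^k$ for all $k$. Taking $k$-th roots and letting $k\to\infty$ gives $r_n\le\ve^{-1}$. Therefore
\[
N(v):=\limsup_{n\to\infty}\max_{|w|=n}\|A_wv\|
\]
is a seminorm, and (i), (ii) and the upper bound in (iii) follow from this formula. For $v\ge0$ we have $Mv\ge\ve\|v\|(1,1)^\tp$, while $N((1,1)^\tp)=\limsup_n r_n\ge1$. Hence $N(v)\ge N(Mv)\ge\ve\|v\|$.
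\end{proof}

\section{A theorem of Kozyakin revisited}\label{se:threshold}

From now on all vectors are non-negative and non-zero. For $i=0,1$, let
\[
E_i:=\{z\in J: N(A_iv)=N(v)\text{ for the vectors $v$ of direction $z$}\}
\]
be the set of directions at which $A_i$ is optimal. These sets are closed, and $E_0\cup E_1=J$ by Lemma~\ref{lem:norm}~(i). The goal of this section is the following counterpart of Kozyakin's result \cite{Koz07} for all balanced pairs.

\begin{prop}\label{prop:threshold}
There exists $\theta\in J$ such that $E_1\subset[p_0,\theta]$ and $E_0\subset[\theta,p_1]$.
\end{prop}

\subsection{A key lemma}

\begin{lem}\label{lem:key}
For $v$ of direction $z$, let $Q(z)=N(A_1A_0v)/N(A_0A_1v)$. Then $Q$ is strictly increasing on $[0,\infty]$.
\end{lem}

\begin{proof}
Put $v_t=(e^t,e^{-t})^\tp$ for $t\in\mbbr$. We first show that $\varphi(t)=\log N(v_t)$ is convex and that $\psi(t)=\log N(Mv_t)$ is strictly convex. Both are continuous, so it suffices to look at midpoints. For $s\ne t$ and $\kappa>0$, the inequality of arithmetic and geometric means gives
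\begin{equation}\label{eq:AMGM}
2v_{(s+t)/2}\le\kappa v_s+\kappa^{-1}v_t .
\end{equation}
Applying $N$ and taking $\kappa^2=N(v_t)/N(v_s)$, we get $N(v_{(s+t)/2})^2\le N(v_s)N(v_t)$. Equality cannot hold in both entries of \eqref{eq:AMGM}, since that would require $e^{t-s}=\kappa^2=e^{s-t}$. So after multiplication by the positive matrix $M$, the inequality is strict in both entries, and it survives when its left side is multiplied by some number larger than $1$. Applying $N$ and taking $\kappa^2=N(Mv_t)/N(Mv_s)$, we get $N(Mv_{(s+t)/2})^2<N(Mv_s)N(Mv_t)$.

It follows that $\Phi(t)=\varphi(t+\tau)-\varphi(t)$ is non-decreasing and $\Psi(t)=\psi(t+\tau)-\psi(t)$ is strictly increasing. The vector $Mv_{t+\tau}$ is a multiple of $v_{g(t)}$, where the function $g$ is increasing because $\underline{M}$ is. Since $Dv_t=v_{t+\tau}$, Lemma~\ref{lem:pair}~(ii) yields
\[
Q(e^{2t})=\frac{N(DMv_{t+\tau})}{N(Mv_{t+\tau})}\cdot\frac{N(Mv_{t+\tau})}{N(Mv_t)}=e^{\Phi(g(t))+\Psi(t)} .
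\]
Thus $Q$ is strictly increasing on $(0,\infty)$, and by continuity on $[0,\infty]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:threshold}}

If $E_0$ is empty, take $\theta=p_1$; if $E_1$ is empty, take $\theta=p_0$. Otherwise let $\theta=\min E_0$ and $\theta'=\max E_1$. We need $\theta'\le\theta$, so by Lemma~\ref{lem:key} it is enough to prove that
\[
Q(\theta')\le1\le Q(\theta).
\]
Let $v$ have direction $\theta$, so that $N(A_0v)=N(v)$. If $\theta>p_0$, then $f_0(\theta)\in J$ is smaller than $\min E_0$ and hence lies in $E_1$. Therefore
\[
N(A_1A_0v)=N(A_0v)=N(v)\ge N(A_0A_1v).
\]
If $\theta=p_0$, then $A_0v$ is a positive multiple of $v$, and $N(A_0v)=N(v)$ forces $A_0v=v$. Therefore
\[
N(A_1A_0v)=N(A_1v)\ge N(A_0A_1v).
\]
In both cases $Q(\theta)\ge1$. In the same way, if $v$ has direction $\theta'$, then either $f_1(\theta')\in E_0$ or $A_1v=v$. The two displays above with $0$ and $1$ exchanged then give $Q(\theta')\le1$. \qed

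\section{Proof of the main theorem}\label{se:main}

Call a word $w=i_1\cdots i_n$ {\bf extremal} if $N(A_wv)=N(v)$ for some vector $v$ whose direction $z_0$ lies in $J$. Put $z_k=f_{i_k}(z_{k-1})$ for $1\le k\le n$. Neither matrix increases $N$, so the equality $N(A_wv)=N(v)$ holds iff $z_{k-1}\in E_{i_k}$ for every $k$. In this case we call $(z_k)$ an {\bf extremal orbit} of $w$. By Proposition~\ref{prop:threshold}, such an orbit obeys the rule
\begin{equation}\label{eq:rule}
i_k=1\implies z_{k-1}\le\theta,\qquad\quad i_k=0\implies z_{k-1}\ge\theta .
\end{equation}

It remains to connect extremal words with maximizing measures on one side and with balanced words on the other. The first lemma adapts part of a theorem of Morris \cite[Theorem~2.3]{Mor13} to the cone over $J$.

\begin{lem}\label{lem:extremal}
A measure $\mu\in\mclm$ is maximizing iff every word $w$ with $\mu[w]>0$ is extremal. Such a measure exists.
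\end{lem}

\begin{proof}
Let $R(w)$ be the maximum of $N(A_wv)/N(v)$ over the vectors $v$ with direction in the compact set $J$. Then $R(w)\le1$, with equality iff $w$ is extremal. Also $R(ww')\le R(w)R(w')$, because $f_i(J)\subset J$. Some positive vector has its direction in $J$, so by Lemma~\ref{lem:norm}~(iii) the ratio $R(w)/\|A_w\|$ lies between two positive constants. By \eqref{eq:chi} and Fekete's lemma,
\[
\chi(\mbba,\mu)=\inf_{n\ge1}\frac1n\sum_{|w|=n}\mu[w]\log R(w).
\]
Hence $\chi(\mbba,\mu)\le0$, with equality iff every word of positive measure is extremal.

To see that equality is attained, consider the sequences all of whose prefixes are extremal. They form a closed set which $\sigma$ maps into itself, and this set is non-empty because $E_0\cup E_1=J$. So it carries some $\mu\in\mclm$, and $\chi(\mbba,\mu)=0$.
\end{proof}

The second lemma is a form of the well-known fact that a two-branch increasing map with a gap is coded like a rotation; see \cite{Kee80,Koz07} and \cite[\S~3]{DS19}.

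\begin{lem}\label{lem:gap}
There exists $m\ge1$ with the following property. If $uw$ and $u'w'$ are extremal words with $|u|=|u'|=m$ and $|w|=|w'|$, then $\bigl||w|_1-|w'|_1\bigr|\le1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pair}~(i), $f_1(\theta)>p_0$ and $f_0(\theta)<p_1$, and we can choose $m$ with $f_0^m(p_1)\le f_1(\theta)$ and $f_1^m(p_0)\ge f_0(\theta)$. Then every extremal orbit satisfies
\begin{equation}\label{eq:trap}
f_0(\theta)\le z_k\le f_1(\theta)\qquad\text{for } k\ge m .
\end{equation}
Indeed, if $i_1=\cdots=i_k=0$, then $z_k\le f_0^k(p_1)\le f_1(\theta)$. Otherwise, let $j\le k$ be the last index with $i_j=1$; then $z_k\le z_j=f_1(z_{j-1})\le f_1(\theta)$ by \eqref{eq:rule}. The lower bound is symmetric.

Now let $(z_k)$ and $(z_k')$ be extremal orbits of $uw=i_1\cdots i_n$ and $u'w'=i_1'\cdots i_n'$, and let $d_k=\sum_{m<j\le k}(i_j-i_j')$. We prove by induction that for $m\le k\le n$,
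\[
\text{either}\quad d_k\le0,\qquad\text{or}\quad d_k=1\ \text{ and }\ z_k>z_k' .
\]
This holds for $k=m$. Assume it for some $k<n$.
\begin{itemize}
  \item Suppose $d_k\le0$. If $d_{k+1}>0$, then $d_{k+1}=1$ and $(i_{k+1},i'_{k+1})=(1,0)$. By \eqref{eq:trap} and Lemma~\ref{lem:pair}~(iii),
  \[
  z_{k+1}\ge f_1(f_0(\theta))>f_0(f_1(\theta))\ge z'_{k+1}.
  \]
  \item Suppose $d_k=1$ and $z_k>z_k'$. By \eqref{eq:rule}, $(i_{k+1},i'_{k+1})\ne(1,0)$. So either $d_{k+1}=0$, or $i_{k+1}=i'_{k+1}$, in which case $d_{k+1}=1$ and $z_{k+1}>z'_{k+1}$.
\end{itemize}
Thus $|w|_1-|w'|_1=d_n\le1$. Exchanging the two words gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S~\ref{se:pre}, it is enough to treat a pair satisfying \eqref{eq:form} with $\hrho(\mbba)=1$. Maximizing measures exist by Lemma~\ref{lem:extremal}; let $\mu$ and $\nu$ be any two. Take words $w,w'$ of the same length $n$ with $\mu[w]>0$ and $\nu[w']>0$. By invariance, there are words $u,u'$ of length $m$ with $\mu[uw]>0$ and $\nu[u'w']>0$. Lemmas~\ref{lem:extremal} and~\ref{lem:gap} then give
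\begin{equation}\label{eq:balance}
\bigl||w|_1-|w'|_1\bigr|\le1 .
\end{equation}
The case $\nu=\mu$ shows that every maximizing measure is balanced. Averaging \eqref{eq:balance} with the weights $\mu[w]\nu[w']$ gives $n\bigl|\mu[1]-\nu[1]\bigr|\le1$ for all $n$, so $\mu[1]$ and $\nu[1]$ have a common value $\alpha$. By Lemma~\ref{lem:Sturm}, $\mu=\nu=\mu_\alpha$.
\end{proof}

\section{Further discussions}\label{se:FD}

The proof in \cite{Gao25} relies on the optimality of balanced words among words with prescribed numbers of letters \cite{JS90}, and on the strict concavity in \cite[Lemma~4.6]{Gao25}, which is due to Laskawiec \cite{Las25} in the co-parallel case. As we have used neither, we can argue in the opposite direction. Theorem~\ref{thm:main} implies the second fact, together with an analogue of the first for measures.

\begin{prop}\label{prop:concave}
Let $\mbba\in\mbfg^2$ be a balanced pair. For each $\alpha\in[0,1]$, $\mu_\alpha$ is the only measure that maximizes $\chi(\mbba,\cdot)$ on $\{\mu\in\mclm:\mu[1]=\alpha\}$. Moreover, $\alpha\mapsto\chi(\mbba,\mu_\alpha)$ is strictly concave on $[0,1]$.
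\end{prop}

\begin{proof}
By \eqref{eq:chi} and Fekete's lemma, $\chi(\mbba,\cdot)$ is affine and upper semi-continuous in the weak-* topology. So $F(\alpha)=\max\{\chi(\mbba,\mu):\mu[1]=\alpha\}$ is well defined and concave. For $\alpha\in\{0,1\}$, only one measure satisfies $\mu[1]=\alpha$. Given $\alpha\in(0,1)$, choose $t\in\mbbr$ such that $\beta\mapsto F(\beta)+t\beta$ has a maximum at $\alpha$. The pair $\mbba'=(A_0,e^tA_1)$ is balanced, and $\chi(\mbba',\mu)=\chi(\mbba,\mu)+t\mu[1]$. Hence for any maximum point $\beta$, every measure realizing $F(\beta)$ is maximizing for $\mbba'$. By Theorem~\ref{thm:main}, $F(\alpha)$ is realized only by $\mu_\alpha$, and $\alpha$ is the only maximum point. So $F$ is not affine on any neighborhood of $\alpha$. Since $\alpha\in(0,1)$ is arbitrary, $F$ is strictly concave.
\end{proof}

\end{document}
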